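\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pt}{\texttt{Pt}}
\newcommand{\Scott}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\limA}{\lim\nolimits^1\mathbf{A}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\germ}{germ}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{npar}[theorem]{\unskip}

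\begin{document}

\title{A countable category whose geometric axiomatizability is independent of ZFC.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a computable poset $Q$ such that ZFC neither proves nor refutes that $Q$ is the category of points of a Grothendieck topos. It is one under the open coloring axiom, and it is not one under the continuum hypothesis. Hence categories of points cannot be characterized by any condition on their objects, morphisms and countable diagrams, even among countable posets. The same independence holds for an abstract elementary class with countable L\"owenheim--Skolem number.

The proof consists in studying the points of the Scott topos of a poset built from a simplicial complex. The method also gives three results in ZFC. Johnstone's non-sober poset is the category of points of a topos, though not of a locale. Every topos is a subtopos of the Scott topos of a poset. A retract of a category of points need not be a category of points.
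\end{abstract}

\section{Introduction}

Several kinds of theories can be recognized from their bare categories of models. The categories of models of finite limit theories are exactly the locally finitely presentable categories \cite{gu}, and the categories of points of presheaf toposes are exactly the finitely accessible ones \cite{mp}. No such theorem is known for geometric theories, whose categories of models are the categories of points of Grothendieck toposes. This paper is about the resulting problem, which is the starting point of S.~Henry's paper \cite{henry}:

\bigskip

\emph{Find a criterion deciding whether a given category is the category of points of a topos.}

\bigskip

Such a category is accessible, has directed colimits, and has a faithful functor to sets preserving them (see \cite{mp,beke}). Answering a question of J.~Rosick\'y, Henry showed that these conditions do not suffice, even for abstract elementary classes. His tool, developed with I.~Di~Liberti and studied further in \cite{dl1,dl2}, is the Scott topos $\Scott A$ of an accessible category $A$ with directed colimits. It provides two tests. If the canonical functor $A\to\Pt\Scott A$ is an equivalence, then $A$ is a category of points. If $A$ is a category of points, then this functor has a retraction preserving directed colimits.

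We show that the problem has no solution of the classical kind. The set-theoretic hypotheses below are recalled in \ref{par:settheory}. Each of them is consistent relative to ZFC.

\begin{theorem}\label{Th:main}
There is a countable poset $Q$, with a computable order relation and with all directed suprema, such that:
\begin{enumerate}
\item If $\limA=0$, in particular under the open coloring axiom, then $Q$ is equivalent to the category of points of the topos $\Scott Q$.
\item If $\mathfrak d=\aleph_1$, in particular under the continuum hypothesis, then $Q$ is not equivalent to the category of points of any topos.
\end{enumerate}
\end{theorem}

On countable posets, the two characterizations quoted at the beginning become statements about elements and subsets: they say that the poset is an algebraic lattice, respectively an algebraic domain. Nothing of this form is possible for general toposes.

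\begin{cor}\label{Cor:nocriterion}
Assume that ZFC is consistent. There is no formula of second-order arithmetic which, provably in ZFC, holds of a countable poset exactly when that poset is the category of points of a topos.
\end{cor}

In particular no sentence of full second-order logic in the language of categories will do. The undecidability also occurs in the setting of Rosick\'y's question.

\begin{cor}\label{Cor:AEC}
There is an abstract elementary class in a countable language, with L\"owenheim--Skolem number $\aleph_0$ and arbitrarily large models, which is equivalent to the category of models of a geometric theory if $\limA=0$, and is not if $\mathfrak d=\aleph_1$.
\end{cor}

\Cref{}Corollary \ref{Cor:nocriterion} does not exclude criteria that quantify over uncountable objects. The natural candidate is the converse of Henry's second test. It fails as well, this time in ZFC.

\begin{theorem}\label{Th:retract}
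There is a countable poset $A$ with directed suprema such that $A\to\Pt\Scott A$ has a retraction preserving directed colimits, although $A$ is not the category of points of any topos.
\end{theorem}

Behind Theorem \ref{Th:main} lies the answer to another question of \cite[Section 2]{henry}: is the Scott topos of a poset always localic? Henry expected that it is not. The standard example \cite{johnstone} of a poset with a non-sober Scott topology turns out to be a counterexample, and Scott toposes of posets are in fact universal.

\begin{theorem}\label{Th:johnstone}
Johnstone's poset $J$ is the category of points of $\Scott J$, but is not the poset of points of any locale. In particular $\Scott J$ is not localic.
\end{theorem}

\begin{theorem}\label{Th:universal}
Every Grothendieck topos is a subtopos of $\Scott P$ for some poset $P$ with directed suprema.
\end{theorem}

Here is the idea. The Scott space of $J$ is irreducible but has no generic point, and any locale with the right points would have to supply one. A topos need not do so. The neighborhoods of the missing point have non-trivial fundamental groups, and a generic point of the Scott topos would choose a universal covering of each of them in a coherent way. For $J$ no such choice exists. After attaching suitable $2$-cells, the existence of a choice depends on set theory.

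Our posets are two-dimensional versions of Johnstone's. The link between derived limits over $\N^\N$ and coherent families of functions is due to Marde\v{s}i\'c and Prasolov \cite{marpra}, and the induction of Section \ref{sec:existence} follows the pattern of Goblot's vanishing theorem \cite{goblot}. The proof of Theorem \ref{Th:retract} uses two ideas from domain theory: iterating Johnstone's construction, as in \cite{hgjx}, and letting irreducible sets play the part of directed sets, as in \cite{zhaoho}.

\section{The Scott topos of a poset}\label{sec:scott}

\begin{npar}
All toposes are Grothendieck toposes. A point of $\Tcal$ is a functor $\Tcal\to Set$ preserving colimits and finite limits. Equivalently, it preserves finite limits and jointly epimorphic families. Morphisms of points are natural transformations, and directed colimits in $\Pt(\Tcal)$ are computed pointwise. We refer to \cite{elephant} for standard topos theory.

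Call a functor \emph{finitary} if it preserves directed colimits. We use the following from \cite[Section 2]{henry}. If $A$ is an accessible category with directed colimits, the finitary functors $A\to Set$ form a topos $\Scott A$, with pointwise colimits and finite limits. Each $a\in A$ gives a point $\ev_a:F\mapsto F(a)$. The functor $\ev:A\to\Pt\Scott A$ is finitary, and any finitary functor $A\to\Pt(\Tcal)$ factors through it, up to isomorphism, by means of a geometric morphism $\Scott A\to\Tcal$. The next lemma is Henry's second test, in the form we need.
\end{npar}

\begin{lemma}\label{lem:test}
Suppose that there are finitary functors $A\to\Pt(\Tcal)\to A$ whose composite is isomorphic to the identity. Then there is a finitary functor $r:\Pt\Scott A\to A$ with $r\circ\ev\simeq \mathrm{Id}$.
\end{lemma}

\begin{proof}
Factor the first functor through $\ev$, and compose with the second.
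\end{proof}

\begin{npar}\label{par:strata}
Let $(P,\sle)$ be a \emph{dcpo}, that is, a poset with directed suprema. For $F\in\Scott P$, $p\sle q$ and $a\in F(p)$, we write $a^q$ for the image of $a$ in $F(q)$. We write $\underline S$ for the constant functor with value $S$. A point of $\Scott P$ is \emph{principal} if it is isomorphic to some $\ev_p$.

The subterminal objects of $\Scott P$ are the Scott open subsets of $P$. Let $U$ be one of them. Extending functors by $\emptyset$ identifies $\Scott U$ with the open subtopos defined by $U$. Extending functors by $1$ identifies $\Scott(P\setminus U)$ with its closed complement. So a point $\xi$ factors through restriction to $U$ if $\xi(U)=1$, and through restriction to $P\setminus U$ if $\xi(U)=\emptyset$.

If every directed subset of $P$ has a greatest element, then $\Scott P=Set^P$. Its points are the ideals of $P$, so they are all principal.
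\end{npar}

\begin{lemma}\label{lem:ff}
For every dcpo $P$, the functor $\ev:P\to\Pt\Scott P$ is fully faithful. Hence it is an equivalence as soon as every point is principal.
\end{lemma}

\begin{proof}
Let $\theta:\ev_p\to\ev_q$. Evaluating at the open set $P\setminus{\downarrow}q$ shows that $p\sle q$. Given $F$, put $S=F(q)$, and let $R$ be the finitary functor equal to $S$ on ${\downarrow}q$ and to $1$ elsewhere. There are evident maps $F\to R\leftarrow\underline S$. By naturality with respect to the maps $1\to\underline S$, the component $\theta_{\underline S}$ is the identity. Hence so is $\theta_R$. Naturality with respect to $F\to R$ now gives $\theta_F(a)=a^q$.
\end{proof}

\begin{npar}\label{par:settheory}
Order $\N^\N$ pointwise. Its cofinality is the cardinal $\mathfrak d$, so the continuum hypothesis implies $\mathfrak d=\aleph_1$.

For two functions, write $\varphi=^*\psi$ if they differ at only finitely many points of their common domain. A family of functions
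\[ \varphi_f:\{(m,n)\mid n\leqslant f(m)\}\to\mathbb Z \qquad (f\in\N^\N)\]
is \emph{coherent} if $\varphi_f=^*\varphi_g$ for all $f,g$. It is \emph{trivial} if some $\psi:\N^2\to\mathbb Z$ satisfies $\psi=^*\varphi_f$ for all $f$. The hypothesis $\limA=0$ is equivalent to the statement that every coherent family is trivial (\cite{marpra}, see also \cite[Theorem 2.1]{bergfalk}), and we only use it in this form. It follows from the proper forcing axiom \cite{dsv}. It already follows from the open coloring axiom \cite[Theorem 8.7]{todorcevic}, which is consistent relative to ZFC.
\end{npar}

\section{The poset of a simplicial complex}\label{sec:poset}

Let $X$ be a simplicial complex of dimension $1$ or $2$ with vertex set $\N$. Simplices are written as increasing words, so the notations $xy$ and $xyz$ imply $x<y<z$. The last vertex of $\sigma$ is denoted by $t(\sigma)$.

\begin{definition}\label{def:PX}
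The elements of $P(X)$ are the vertices of $X$ and the symbols $[\sigma,n]$, where $n\in\N$ and $\sigma$ is a simplex with $\dim\sigma<\dim X$. Apart from equalities, the relations are:
\begin{itemize}
\item $[\sigma,n]\sle[\sigma,m]$ if $n\leqslant m$, and $[\sigma,n]\sle t(\sigma)$;
\item $[\sigma,n]\sle z$ if $\sigma z\in X$ and $n\leqslant z$;
\item $[y,n]\sle[xy,m]$ if $n\leqslant m$, and $[x,n]\sle[xy,m]$ if $n\leqslant y$.
\end{itemize}
The chain $\{[\sigma,n]\mid n\in\N\}$ is the \emph{column} of $\sigma$, and $t(\sigma)$ is its \emph{top}.
\end{definition}

\begin{npar}
This relation is transitive because the edges of a triangle of $X$ belong to $X$. The vertices are its maximal elements.

A directed subset with no greatest element contains no vertex. If it meets the column of an edge, it is eventually contained in that column. Otherwise it is contained in the column of a single vertex. The only upper bound of a column is its top, as any other element lies above finitely many of its members. Hence $P(X)$ is a dcpo, and a functor $F$ on it is finitary exactly when
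\[ F(t(\sigma))=\colim_n F[\sigma,n] \]
for every column.

Put $t[\sigma,n]=t(\sigma)$ and $t(y)=y$. The map $t:P(X)\to\N$ is monotone, and the sets $V_k=\{p\mid t(p)\geqslant k\}$ are Scott open. A point $\xi$ of $\Scott P(X)$ is \emph{at infinity} if $\xi(V_k)=1$ for all $k$.

Say that $X$ \emph{has cones} if, for each finite simple path $\pi$ in $X$ (possibly a single vertex), there are infinitely many $z$ such that $\sigma z\in X$ for all vertices and edges $\sigma$ of $\pi$. We call such a $z$ a cone point of $\pi$. All chains and cycles have coefficients in $\Ftwo$.
\end{npar}

In Sections \ref{sec:computing} and \ref{sec:existence} we will prove:

\begin{prop}\label{Prop:finite}
A point of $\Scott P(X)$ which is not at infinity is principal.
\end{prop}

\begin{prop}\label{Prop:none}
Let $X$ be connected, with no non-zero $2$-cycle. If $X$ is a graph, or if $\limA=0$, then $\Scott P(X)$ has no point at infinity.
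\end{prop}

\begin{prop}\label{Prop:some}
If $X$ has cones and $\mathfrak d=\aleph_1$, then $\Scott P(X)$ has a point at infinity.
\end{prop}

We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{Th:main}]
Fix a computable list $s_1,s_2,\dots$ in which every non-empty finite sequence of natural numbers occurs infinitely often. We build $X$ one vertex at a time, starting from $0$. At step $z$, let $\pi_z$ be $s_z$ if this is a simple path in the complex already built, and the single vertex $0$ otherwise. Add the vertex $z$ and the simplices $\sigma z$, for all vertices and edges $\sigma$ of $\pi_z$.

The complex $X$ is computable and connected, and it has cones. It has no non-zero $2$-cycle: if $z$ were the largest vertex occurring in one, the triangles containing $z$ would give a non-zero $1$-cycle in the path $\pi_z$.

Let $Q$ be obtained from $P(X)$ by adding two disjoint chains
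\[ u_0\sle u_1\sle\dots\sle u_\infty, \qquad v_0\sle v_1\sle\dots\sle v_\infty, \]
with $u_n,v_n\sle p$ whenever $n<\infty$ and $p\in V_n$. The only upper bound of the $u_n$ is $u_\infty$, and likewise for the $v_n$. So $Q$ is a dcpo in which $P(X)$ is Scott open, and $u_\infty$ and $v_\infty$ have no common upper bound. The Scott topos of $Q\setminus P(X)$ is the topos of functors on two disjoint copies of the chain $\N$. Its points are the ideals of these chains, so they are principal.

If $\limA=0$, then by \ref{par:strata} and Propositions \ref{Prop:finite} and \ref{Prop:none}, every point of $\Scott Q$ is principal. Lemma \ref{lem:ff} gives (1).

If $\mathfrak d=\aleph_1$, Proposition \ref{Prop:some} gives a point $\xi$ of $\Scott Q$ with $\xi(V_n)=1$ for all $n$. For $F\in\Scott Q$, the maps $F(u_n)\to F(p)$, for $p\in V_n$, form a morphism $\underline{F(u_n)}\times V_n\to F$. Applying $\xi$, we get maps $F(u_n)\to\xi(F)$, natural in $F$ and compatible as $n$ grows. They define a morphism $\ev_{u_\infty}\to\xi$. In the same way there is a morphism $\ev_{v_\infty}\to\xi$. A functor $r$ as in Lemma \ref{lem:test} would send $\xi$ to a common upper bound of $u_\infty$ and $v_\infty$. Hence $Q$ is not a category of points, nor even a retract of one by finitary functors.
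\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:nocriterion}]
Start from a model in which $\limA=0$, and add a subset of $\omega_1$ by countable conditions. This forces the continuum hypothesis and adds no reals. The two models have the same $Q$ and satisfy the same formulas of second-order arithmetic. But $Q$ is a category of points in only one of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:AEC}]
Take a unary predicate $R_q$ for each $q\in Q$. Let $K$ be the class of structures in which the $R_q$ are pairwise disjoint, each has at most one element, and $\{q\mid R_q=\emptyset\}$ is of the form ${\uparrow}p$ with $p\in Q$. Order $K$ by the substructure relation. It is closed under directed unions, since $\bigcap_i{\uparrow}p_i={\uparrow}\sup_i p_i$. The other axioms are immediate.

As a category, $K$ is equivalent to $Q\times Set^m$, where $Set^m$ is the finitely accessible category of sets and injections. If $Q$ is a category of points then so is $K$, because $\Pt$ preserves products. Conversely, $Q$ is a retract of $K$ by finitary functors. So the last sentence of the proof of Theorem \ref{Th:main} shows that $K$ is not a category of points when $\mathfrak d=\aleph_1$.
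\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:johnstone}]
Recall that $J=\N\times(\N\cup\{\infty\})$, where $(x,n)\sle(y,m)$ if either $x=y$ and $n\leqslant m$, or $m=\infty$ and $n\leqslant y$. The subset $J'=\{(x,n)\mid n>x\}$ is Scott open, and its complement is a disjoint union of finite chains.

Let $X$ be the complete graph. Then $J'$ is isomorphic to the Scott open subset of $P(X)$ formed by the vertices and the $[x,n]$ with $n>x$. By Propositions \ref{Prop:finite} and \ref{Prop:none}, all points of $\Scott P(X)$ are principal. By \ref{par:strata} the same holds for $\Scott J'$, and then for $\Scott J$. So $J\simeq\Pt\Scott J$.

The remaining assertion is Johnstone's observation. The points of a locale form a sober space whose open sets are Scott open. A non-empty Scott open subset of $J$ contains all but finitely many of the $(y,\infty)$. So if $J$ were the poset of points of a locale, this space would be irreducible, and its generic point would be a greatest element of $J$. There is none.
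\end{proof}

\section{Computing $\Pt\Scott P(X)$.}\label{sec:computing}

\begin{proof}[Proof of Proposition \ref{Prop:finite}]
There is a $y$ with $\xi(V_y)=1$ and $\xi(V_{y+1})=\emptyset$. By \ref{par:strata} we may regard $\xi$ as a point of $\Scott P_y$, where $P_y=t^{-1}(y)$ consists of $y$ and finitely many columns. The set $W_N\subset P_y$ formed by $y$ and the $[\sigma,n]$ with $n\geqslant N$ is Scott open, with finite complement. If $\xi(W_N)=\emptyset$ for some $N$, then $\xi$ is principal. So assume that $\xi(W_N)=1$ for all $N$.

Let $G\subset F$ in $\Scott P_y$, with $G(y)=F(y)$. Define a subfunctor $F_N$ of $F$ by $F_N(y)=F(y)$ and
\[ F_N[\sigma,n]=\{a\in F[\sigma,n]\mid \text{the image of $a$ in $F[\sigma,\max(n,N)]$ lies in $G$}\}. \]
It contains $G$ and agrees with $G$ on $W_N$. Hence it is finitary and $\xi(F_N)=\xi(G)$. Each column has the same colimit for $F$ and for $G$, so $F$ is the increasing union of the $F_N$. Therefore $\xi(F)=\xi(G)$.

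Now let $G\to F$ be any morphism which is bijective at $y$. Applying the above to its image and to the diagonal $G\subset G\times_FG$, we see that $\xi$ inverts it. In particular $\xi$ inverts the natural map $F\to\underline{F(y)}$, so $\xi\simeq\ev_y$.
\end{proof}

We turn to Proposition \ref{Prop:none}. We describe a family of neighborhoods of infinity, and a covering of each of them.

\begin{npar}\label{par:sparse}
Let $D$ be the set of pairs $d=(k,f)\in\N\times\N^\N$, ordered pointwise. It is directed, with least element $o=(0,0)$. Let $X_d$ be the set of simplices $x_0\dots x_j$ of $X$ such that
\[ x_0\geqslant k \quad\text{and}\quad x_{i+1}\geqslant f(x_i) \text{ for all } i<j. \]
This is a subcomplex, which decreases as $d$ grows, and $X_o=X$. Let $U_d\subset V_k$ consist of:
\begin{itemize}
\item the vertices $y\geqslant k$;
\item the elements $[\sigma,n]$ with $t(\sigma)\geqslant k$ and $n\geqslant f(t(\sigma))$;
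\item all the elements $[xy,n]$ with $xy\in X_d$.
\end{itemize}
This is an upper set. The only case that is not immediate is $[x,n]\sle[xy,m]$ with $[x,n]\in U_d$, and then $y\geqslant n\geqslant f(x)$, so $xy\in X_d$. It follows that $U_d$ is Scott open. It also decreases as $d$ grows.

A point at infinity satisfies $\xi(U_d)=1$. Indeed, $V_k\setminus U_d$ contains no vertex and meets each column in a finite set. So otherwise $\xi$ would be principal by \ref{par:strata}, and a principal point is not at infinity.
\end{npar}

\begin{npar}\label{par:torsor}
Assume that $X$ is connected. We write $C_i$ for chains, $Z_i$ for cycles, and $\langle x\rangle$ for the $0$-chain given by a vertex $x$. For $p\sle q$ in $U_d$, define a $1$-chain $e_d(p,q)$ as follows. It is $0$ if $t(p)=t(q)$. Otherwise,
\[ e_d([x,n],q)=xy \ \text{ where } y=t(q), \qquad
e_d([xy,n],z)=\begin{cases} xy+xz & \text{if } xy\in X_d,\\ yz & \text{if } xy\notin X_d.\end{cases} \]
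By the definition of $U_d$, this chain lies in $C_1(X_d)$. Its boundary is $\langle t(p)\rangle+\langle t(q)\rangle$.

For $p\sle q\sle r$ in $U_d$ we have
\[ e_d(p,q)+e_d(q,r)\equiv e_d(p,r) \pmod{\partial C_2(X_d)}. \]
The two sides are equal, except when $p=[y,n]$, $q=[xy,m]$ and $r=z>y$, with $xy\in X_d$. In that case they differ by $\partial(xyz)$, and $xyz\in X_d$ because $z\geqslant m\geqslant n\geqslant f(y)$.

We can therefore define a functor $T_d$, empty outside $U_d$, by
\[ T_d(p)=\{w\in C_1(X)\mid \partial w=\langle0\rangle+\langle t(p)\rangle\}\,/\,\partial C_2(X_d) \qquad (p\in U_d), \]
with $p\sle q$ acting by adding $e_d(p,q)$. It is finitary, since along each column it is eventually constant and equal to its value at the top. It is a torsor over $U_d$ under the group $G_d=Z_1(X)/\partial C_2(X_d)$.

For $d\leqslant d'=(k',f')$, the quotient maps form a morphism $T_{d'}\to T_d$. Indeed, $e_d$ and $e_{d'}$ differ only on pairs $([xy,n],z)$ with $xy\in X_d\setminus X_{d'}$. There they differ by $\partial(xyz)$, and $xyz\in X_d$ because $z\geqslant n\geqslant f'(y)\geqslant f(y)$.

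Finally, let $N_d\subset C_1(X)/C_1(X_d)$ be the set of classes of chains $w$ with $\partial w+\langle0\rangle\in C_0(X_d)$. Taking classes gives morphisms $T_d\to\underline{N_d}$, compatible as $d$ varies.
\end{npar}

The proof now splits into two lemmas. The first says that the $N_d$ have no compatible family of elements. The second will let us produce such a family from a point at infinity.

\begin{lemma}\label{lem:nothread}
The limit $\lim_{d\in D}N_d$ is empty.
\end{lemma}

\begin{proof}
Let $(w_d)$ be a compatible family. Each $w_d$ is a finitely supported function on the edges outside $X_d$. Together they define a function $w$ on all the edges.

Any infinite set of edges has infinitely many members outside some $X_d$. If infinitely many of them have the same first vertex $x$, take $k>x$. Otherwise each $x$ is the first vertex of finitely many of them, and we take $f(x)$ larger than their last vertices. Hence $w$ has finite support, so it is a $1$-chain.

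Given a vertex $x$, choose $d$ with $k>x$. All edges containing $x$ are outside $X_d$, so $x$ has the same coefficient in $\partial w$ as in $\langle0\rangle$. Thus $\partial w=\langle0\rangle$. This is impossible, since a boundary has an even number of vertices.
\end{proof}

Let $I_d$ be the set of triangles of $X$ outside $X_d$. These are the triangles $xyz$ with $x<k$, or $y<f(x)$, or $z<f(y)$.

\begin{lemma}\label{lem:coherent}
Assume that $\limA=0$. Let $\varphi_d:I_d\to\Ftwo$, for $d\in D$, satisfy $\varphi_d=^*\varphi_{d'}$ for all $d,d'$. Then there is a function $\psi$ on all the triangles with $\psi=^*\varphi_d$ for all $d$.
\end{lemma}

\begin{proof}
Let the \emph{slice} $S_m$ be the set of triangles with first vertex $m$. It is contained in $I_{(m+1,0)}$. Subtract from each $\varphi_d$ the function that equals $\varphi_{(m+1,0)}$ on $S_m$ for every $m$. We may then assume that each $\varphi_d$ has finite support in each slice.

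Let $B_f\subset I_{(0,f)}$ be the set of triangles $xyz$ with $z\leqslant f(x)$. There are finitely many triangles with first vertex $m$ and last vertex $n$, so a function on them can be coded by an integer. In this way the restrictions $\varphi_{(0,f)}|B_f$ form a coherent family in the sense of \ref{par:settheory}. Hence there is a $\psi$ with $\psi=^*\varphi_{(0,f)}|B_f$ for all $f$.

We claim that, for each $d$, the functions $\psi$ and $\varphi_d$ disagree in only finitely many slices. If not, choose one point of disagreement in each of infinitely many slices. These points all lie in some $B_g$. On $B_g\cap I_d$ we have $\psi=^*\varphi_{(0,g)}=^*\varphi_d$, a contradiction.

Let $M$ be the set of $m$ such that $\psi$ has infinite support in $S_m$. For $m\in M$, choose an infinite subset $E_m$ of this support whose members either all have the same middle vertex, or have pairwise distinct middle vertices. Choose $f$ such that, for every $myz\in E_m$, we have $f(m)>y$ in the first case and $f(y)>z$ in the second. This is possible, since each value $f(v)$ is subject to at most one constraint for each $m\leqslant v$. Every $E_m$ is then contained in $I_{(0,f)}$, and $\varphi_{(0,f)}$ has finite support on it. So $\psi$ and $\varphi_{(0,f)}$ disagree in $S_m$ for all $m\in M$. By the claim, $M$ is finite.

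Replace $\psi$ by $0$ on the slices $S_m$ with $m\in M$. Now $\psi$ and $\varphi_d$ disagree in finitely many slices, and at finitely many points of each.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:none}]
Let $\xi$ be a point at infinity. As $\xi(U_d)=1$, the set $\xi(T_d)$ is a $G_d$-torsor. Fix $\tau\in\xi(T_o)$. The map $G_d\to G_o$ is surjective, so we can choose $\tau_d\in\xi(T_d)$ above $\tau$ for each $d$. Since $X$ has no non-zero $2$-cycle, the kernel of $G_d\to G_o$ is
\[ \partial C_2(X)/\partial C_2(X_d)\simeq C_2(X)/C_2(X_d), \]
the group of finitely supported functions $I_d\to\Ftwo$.

For $d\leqslant d'$, the image of $\tau_{d'}$ in $\xi(T_d)$ is thus $\tau_d+a_{dd'}$ for a unique finitely supported $a_{dd'}:I_d\to\Ftwo$. For $d\leqslant d'\leqslant d''$ we have $a_{dd''}=a_{dd'}+a_{d'd''}$ on $I_d$.

For each triangle $s$, fix $d_s$ with $s\in I_{d_s}$. For $s\in I_d$, put
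\[ \varphi_d(s)=a_{de}(s)+a_{d_se}(s), \qquad\text{where } e\geqslant d,d_s. \]
This does not depend on $e$, and $\varphi_d+\varphi_{d'}=a_{dd'}$ on $I_d$ whenever $d\leqslant d'$. As $D$ is directed, $\varphi_d=^*\varphi_{d'}$ for all $d,d'$. Let $\psi$ be given by Lemma \ref{lem:coherent}. If $X$ is a graph there are no triangles, and no hypothesis is needed here.

The function $\psi+\varphi_d$ on $I_d$ has finite support, so we may form $\tau_d+(\psi+\varphi_d)\in\xi(T_d)$. These elements are compatible, because $a_{dd'}+\psi+\varphi_{d'}=\psi+\varphi_d$ on $I_d$. Their images in $\xi(\underline{N_d})=N_d$ contradict Lemma \ref{lem:nothread}.
\end{proof}

\section{Constructing a point at infinity}\label{sec:existence}

In this section we prove Proposition \ref{Prop:some}. So $X$ has cones, and we fix a cofinal subset $\Dcal\subset\N^\N$ of cardinality $\aleph_1$. The point will be a filtered colimit of left exact functors that approximate evaluation at the vertices.

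\begin{npar}
For $f\in\N^\N$, write $X_f=X_{(0,f)}$. Let $\Pi_f$ be the category whose objects are the vertices, with a generating arrow $xy:x\to y$ for each edge of $X_f$, and a relation $yz\circ xy=xz$ for each triangle of $X_f$. There are finitely many arrows with a given target $y$, and they depend only on the values $f(v)$ for $v<y$. For $f\leqslant g$ there is an evident functor $\Pi_g\to\Pi_f$.

Let $\Ccal$ be the category of pairs $(f,x)\in\Dcal\times\N$. A morphism $(f,x)\to(g,y)$ exists only if $f\leqslant g$, and is then an arrow $x\to y$ of $\Pi_f$. Composition uses the functors above. We write $j:(f,x)\to(g,x)$ for the morphism given by the identity of $x$. The category $\Ccal$ has $\aleph_1$ morphisms.

For $F\in\Scott P(X)$, let $\Gamma_{f,x}(F)$ be the set of families $(a_\gamma)$, indexed by the arrows $\gamma:x\to y$ of $\Pi_f$ with source $x$, such that $a_\gamma\in F[y,f(y)]$ and
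\[ (a_\gamma)^z=(a_{yz\circ\gamma})^z \quad\text{for every edge } yz\in X_f. \]
The functor $\Gamma_{f,x}$ is a limit of evaluations, so it preserves finite limits. A morphism $\delta:(f,x)\to(g,x')$ induces a map $\Gamma_{f,x}\to\Gamma_{g,x'}$: the entry of the new family at $\gamma':x'\to y$ is the image of $a_{\gamma'\circ\delta}$ in $F[y,g(y)]$. Thus $\Gamma$ is a functor on $\Ccal$.
\end{npar}

\begin{lemma}\label{lem:germs}
For every vertex $x$, the map $\colim_{f\in\Dcal}\Gamma_{f,x}(F)\to F(x)$ sending a family to $(a_{\mathrm{id}})^x$ is bijective.
\end{lemma}

\begin{proof}
As $\Dcal$ is cofinal, we may let $f$ range over all of $\N^\N$.

Let $a\in F(x)$. We define $g(y)$, and $a_\gamma\in F[y,g(y)]$ for the arrows $\gamma:x\to y$ of $\Pi_g$, by induction on $y$. We arrange that
\begin{equation}\label{eq:agree}
a_{\gamma'} \text{ and } a_{vy\circ\gamma'} \text{ have the same image in } F[vy,g(y)]
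\end{equation}
for every edge $vy\in X_g$ and every $\gamma':x\to v$. This implies that $(a_\gamma)$ belongs to $\Gamma_{g,x}(F)$.

For $y<x$ put $g(y)=0$. For $y\geqslant x$ we first define elements $b_\gamma\in F(y)$. If $y=x$, put $b_{\mathrm{id}}=a$. If $y>x$, write $\gamma=vy\circ\gamma'$ and put $b_\gamma=(a_{\gamma'})^y$. To see that this is well defined, we only have to consider a relation involving the last edge, coming from a triangle $uvy\in X_g$. Let $\gamma'':x\to u$. By \eqref{eq:agree} at stage $v$, the elements $a_{\gamma''}$ and $a_{uv\circ\gamma''}$ agree in $F[uv,g(v)]$. Since $[uv,g(v)]\sle y$, they agree in $F(y)$, as required.

The finitely many $b_\gamma$ lift to elements $a_\gamma$ of some $F[y,n]$. Each of the finitely many equations \eqref{eq:agree} holds in $F(y)=\colim_mF[vy,m]$. So they all hold once $n$ is large enough, and we take this $n$ as $g(y)$. This proves surjectivity.

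Now let $(a_\gamma),(a'_\gamma)\in\Gamma_{f,x}(F)$ have the same image in $F(x)$. We choose $g(y)\geqslant f(y)$ by induction so that $a_\gamma$ and $a'_\gamma$ agree in $F[y,g(y)]$ for every increasing path $\gamma$ from $x$ to $y$ in $X_g$. They agree in $F(y)$: by hypothesis if $y=x$, and otherwise by the induction hypothesis applied to $\gamma$ without its last edge. There are finitely many such paths, so a large enough $g(y)$ works. The two families then agree in $\Gamma_{g,x}(F)$.
\end{proof}

Call an ind-object of $\Ccal$ \emph{countable} if it is the colimit of an $\omega$-chain of objects of $\Ccal$. Countable ind-objects are closed under colimits of countable chains.

\begin{lemma}\label{lem:step}
Let $R$ be a countable ind-object, $u:(f,x)\to R$ a morphism, and $g\geqslant f$ in $\Dcal$. There is a morphism $R\to R'$, with $R'$ countable, whose composite with $u$ factors through $j:(f,x)\to(g,x)$. Moreover $R'$ receives morphisms from objects $(h,y)$ with $y$ arbitrarily large.
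\end{lemma}

\begin{proof}
Write $R=\colim_n(f_n,x_n)$, with $(f_0,x_0)=(f,x)$ and with $u$ the first coprojection. Represent the $n$-th transition map by an increasing path $\gamma_n$ from $x_n$ to $x_{n+1}$ in $X_{f_n}$. Choose $g=g_0\leqslant g_1\leqslant\cdots$ in $\Dcal$ with $g_n\geqslant f_n$.

We choose vertices $y_n>x_{n+1}$ with $x_ny_n\in X_{g_n}$. For $y_0$, take a large enough cone point of the vertex $x_0$. Given $y_n$, the path $\gamma_n$ and the edge $x_ny_n$ together form a simple path $\pi$ in $X_{f_n}$. Take for $y_{n+1}$ a cone point of $\pi$ larger than $x_{n+2}$ and than $g_{n+1}(v)$ for all vertices $v$ of $\pi$.

The edges joining $\pi$ to $y_{n+1}$ lie in $X_{g_{n+1}}$, and the triangles of the cone lie in $X_{f_n}$. Hence in $\Pi_{f_n}$,
\[ x_{n+1}y_{n+1}\circ\gamma_n \;=\; x_ny_{n+1} \;=\; y_ny_{n+1}\circ x_ny_n. \]
So the edges $y_ny_{n+1}$ define a chain $(g_n,y_n)$ in $\Ccal$, and the edges $x_ny_n$ define a morphism from $R$ to its colimit $R'$. The first component $(f,x)\to(g,y_0)$ factors through $j$, since $xy_0\in X_g$. The $y_n$ are strictly increasing.
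\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:some}]
A countable ind-object receives at most $\aleph_1$ morphisms from objects of $\Ccal$. Starting from any object of $\Ccal$, we build a chain $(R_\alpha)_{\alpha<\omega_1}$ of countable ind-objects, applying Lemma \ref{lem:step} at successor steps and taking colimits at limit steps. By the usual bookkeeping, we can treat every pair consisting of a morphism $(f,x)\to R_\alpha$ and a $g\geqslant f$ in $\Dcal$ at some later step. The colimit $R$ of the chain then has the following property: every $(f,x)\to R$ extends along $j:(f,x)\to(g,x)$, for every $g\geqslant f$ in $\Dcal$.

Define
\[ \xi(F)=\colim_{(f,x)\to R}\Gamma_{f,x}(F). \]
This colimit is filtered, so $\xi$ preserves finite limits.

Let $(F_i\to F)$ be jointly epimorphic. Consider an element of $\xi(F)$ represented by $u:(f,x)\to R$ and $a\in\Gamma_{f,x}(F)$. The image of $a$ in $F(x)$ comes from some $F_i(x)$. By Lemma \ref{lem:germs}, applied to $F_i$ and to $F$, there is a $g\geqslant f$ such that the image of $a$ in $\Gamma_{g,x}(F)$ comes from $\Gamma_{g,x}(F_i)$. Extending $u$ to $(g,x)$, we see that our element comes from $\xi(F_i)$. Therefore $\xi$ is a point.

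Given $k$, the ind-object $R$ receives a morphism from some $(h,y)$ with $y\geqslant k$, and $\Gamma_{h,y}(V_k)=1$. So $\xi(V_k)=1$, and $\xi$ is at infinity.
\end{proof}

\section{Generalizations}\label{sec:generalizations}

Definition \ref{def:PX} can be varied in two ways. Replacing the columns by other posets gives Theorem \ref{Th:retract}. Labelling the simplices by diagrams in a category gives Theorem \ref{Th:universal}. Both arguments take place in ZFC.

\begin{npar}
Let $\Delta$ be the complex of all non-empty subsets of $\N$ with at most three elements. Let $Z$ be a poset with a monotone map $h:Z\to\N$. Define $Z^\sharp$ like $P(\Delta)$, but with symbols $[\sigma,\zeta]$ for $\zeta\in Z$. Two indices are compared in $Z$, and a condition $n\leqslant y$ between an index and a vertex is read as $h(\zeta)\leqslant y$. The columns of $Z^\sharp$ are copies of $Z$.

Put $B=\N^\sharp=P(\Delta)$, and $A=B^\sharp$ with $h=t:B\to\N$.
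\end{npar}

\begin{lemma}\label{lem:exact}
Let $\Tcal$ be a topos whose category of points is a preorder. Let $\Phi:Z^\sharp\to\Pt(\Tcal)$ be a functor such that $\Phi(t(\sigma))$ is the pointwise colimit of the $\Phi[\sigma,\zeta]$, for every column. Then the pointwise colimit of $\Phi$ is a point of $\Tcal$.
\end{lemma}

\begin{proof}
For $E\in\Tcal$, put $F(p)=\Phi(p)(E)$. Lift $a\in F(x)$ to $\tilde a\in F[x,\zeta]$. The elements $\tilde a^z$ are defined for all large $z$. Let $\germ(a)$ be their class in the reduced product of the $F(z)$ modulo finite sets. Two lifts of $a$ are joined by a finite zigzag in the column of $x$, which lies below all large $z$. So $\germ(a)$ does not depend on the lift.

Let $y>x$ with $y\geqslant h(\zeta)$, and let $\tilde b\in F[y,\zeta']$ be a lift of $b=\tilde a^y$. The images of $\tilde a$ and $\tilde b$ in $F[xy,\zeta']$ agree in $F(y)$. So they are joined by a finite zigzag in the column of $xy$, and
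\begin{equation}\label{eq:triangle}
\tilde a^z=\tilde b^z \quad\text{for all large $z$ such that $xyz$ is a triangle.}
\end{equation}
Thus $\germ(\tilde a^y)=\germ(a)$.

Let $L(E)$ be the set of all germs. The functor $L$ preserves the terminal object and jointly epimorphic families. It also preserves pullbacks $E_1\times_EE_2$. The comparison map is injective, because reduced products preserve pullbacks. It is surjective because, if $\germ(a_1)$ and $\germ(a_2)$ agree in $L(E)$, then for large $y$ the pair $(\tilde a_1^y,\tilde a_2^y)$ lies in the pullback and has the right germ. Hence $L$ is a point.

The morphisms $\Phi(p)\to\Phi(t(p))\to L$ form a cocone, as $\Pt(\Tcal)$ is a preorder. The induced map $\colim F\to L(E)$ is surjective. It is injective, since $\germ(a)=\germ(b)$ implies $\tilde a^z=\tilde b^z$ for some $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:retract}]
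A directed subset of $A$ containing no vertex is eventually contained in one column. Its supremum in that copy of $B$ is its supremum in $A$, because $h$ is eventually constant on directed subsets of $B$. So $A$ is a countable dcpo, and each vertex is a Scott open singleton. We also note that if $h$ is unbounded on a subset of a column of $A$, then the top of the column is the only upper bound of that subset.

Suppose that $A\simeq\Pt(\Tcal)$. Each column of $A$ is a finitary functor $B=\N^\sharp\to\Pt(\Tcal)$, so Lemma \ref{lem:exact} applies to it. Its pointwise colimit is therefore a point. This point is the supremum of the column in $A$, which is its top. Now Lemma \ref{lem:exact} applies to the equivalence $B^\sharp\to\Pt(\Tcal)$ itself, and shows that $A$ has a greatest element. This is false, so $A$ is not a category of points.

Next we show that every irreducible Scott closed set $C\subset A$ has a supremum. We use that a non-empty open subset of $C$ is irreducible and dense, and so has the same upper bounds as $C$. If $C$ contains a vertex $y$, then $C={\downarrow}y$. Otherwise, the trace on $C$ of each edge column is open in $C$. If all these traces are empty, the trace of each vertex column is open. In both cases $C$ has the same upper bounds as an irreducible closed subset $C'$ of one column, which we identify with $B$.

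If $h$ is unbounded on $C'$, the top of the column is its supremum. Otherwise let $y$ be the maximum of $h$ on $C'$. The set $C'\cap h^{-1}(y)$ is open in $C'$, hence dense. If it is finite, irreducibility gives $C'$ a greatest element. If it is infinite, it contains a whole column of $B$, so it contains the vertex $y$ of $B$, which is then the greatest element of $C'$.

For a point $\xi$ of $\Scott A$, let $C_\xi$ be the complement of the largest open set $U$ with $\xi(U)=\emptyset$. It is irreducible and closed, and we put $r(\xi)=\sup C_\xi$. Then
\[ r(\xi)\sle a \iff \xi(A\setminus{\downarrow}a)=\emptyset. \]
It follows that $r$ is a finitary functor $\Pt\Scott A\to A$ with $r(\ev_a)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:universal}]
It is enough to embed $Set^C$, for a non-empty small category $C$. We define a complex $X$ whose vertices have \emph{heights} in $\N$, by recursion. A vertex $z$ of height $n$ consists of $n$, an object $\ell(z)$ of $C$, a finite set $S$ of vertices of smaller height, and an arrow $\ell(xz):\ell(x)\to\ell(z)$ for each $x\in S$. The edges are these pairs $xz$. The triangles are the triples $xyz$ whose three edges exist and satisfy $\ell(yz)\ell(xy)=\ell(xz)$.

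Define the dcpo $P=P(X)$ as before, comparing indices with the heights of vertices. The labels extend to a functor $\ell:P\to C$, constant on each column together with its top. It induces $\ell^*:Set^C\to\Scott P$.

Let $P_0\subset P$ consist of the vertices and the vertex columns. For $F\in\Scott P$, let $LF\in Set^C$ be the left Kan extension of $F|P_0$ along $\ell$. The functor $L$ preserves colimits. The set $LF(c)$ consists of the triples $(x,\alpha,a)$, with $\alpha:\ell(x)\to c$ and $a\in F(x)$, modulo the relations
\[ (x,\beta\circ\ell(xy),\tilde a^x)\sim(y,\beta,\tilde a^y) \qquad\text{for } \tilde a\in F[x,n],\ [x,n]\sle y,\ y\neq x. \]
Statement \eqref{eq:triangle} holds for $F$ with the same proof, ``large'' now referring to height.

Fix $c$. On the vertices labelled $c$, consider the filter generated by the conditions ``$z$ has height at least $n$'', and ``$yz$ is an edge labelled $1_c$'' for each $y$ labelled $c$. As in Lemma \ref{lem:exact}, for $y$ labelled $c$, each $b\in F(y)$ has a germ in the reduced product of the $F(z)$ along this filter. By \eqref{eq:triangle}, the germ is unchanged when a lift of $b$ is pushed along an edge labelled $1_c$.

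To a triple $(x,\alpha,a)$ assign $\germ(\tilde a^y)$, where $\tilde a$ is a lift of $a$ and $y$ is a large vertex with $\ell(xy)=\alpha$. For another choice $\tilde a',y'$, take a large $z$ with $\ell(xz)=\alpha$ and $\ell(yz)=\ell(y'z)=1_c$. Then $\tilde a^z=\tilde a'^z$, and by \eqref{eq:triangle} both germs equal $\germ(\tilde a^z)$. Similarly, the two sides of a generating relation both give $\germ(\tilde a^z)$, for a large $z$ with $\ell(xz)=\beta\circ\ell(xy)$ and $\ell(yz)=\beta$. Conversely, triples with the same germ are clearly equivalent. So $LF(c)$ is the set of germs. As in Lemma \ref{lem:exact}, $L$ therefore preserves finite limits. Moreover the counit $L\ell^*H\to H$ is an isomorphism for all $H\in Set^C$, since the germs of $\ell^*H$ at $c$ are the constant families with values in $H(c)$.

Thus $L$ is the inverse image of a geometric morphism $Set^C\to\Scott P$. Let $F'\subset F$ be the subfunctor generated by $F|P_0$. It is finitary, because every element of $F(y)$ comes from the column of $y$. The unit of the Kan extension extends to a morphism $\eta:F'\to\ell^*LF$, by $\eta(b)=\eta(b^y)$ for $b\in F'[xy,n]$. This is natural along $[xy,n]\sle z$, because $b$ comes from an element of a vertex column lying below both $y$ and $z$. The functor $L$ inverts both arrows of the natural zigzag
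\[ F\leftarrow F'\to\ell^*LF. \]
Factor the geometric morphism through its image $\mathcal I\subset\Scott P$, so that $L=L'\circ s$ with $s$ the associated sheaf functor and $L'$ conservative. Then $s$ inverts the zigzag, so $s\simeq s\ell^*L's$. Also $L's\ell^*\simeq\mathrm{Id}$. Hence $L'$ and $s\ell^*$ are inverse equivalences between $\mathcal I$ and $Set^C$.
\end{proof}

\end{document}
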